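# THE MABUCHI ENERGY AND THE GRADIENT OF THE CHOW FORM

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

Yau's conjecture [Y] that canonical Kähler metrics are governed by stability has led to several identities between energy functionals and norms on representations of $G=SL(N+1,\mathbf C)$. Tian [T1] found one for the Mabuchi energy of a hypersurface, and Zhang [Z] found one for the functional $F^0_\omega$ in any codimension. Phong and Sturm [PS1] then introduced an explicit semi-norm on Chow vectors. Their main theorem relates it to the Mabuchi energy in any codimension.

In this paper we give a short proof of their identity, with no genericity assumption. The proof also shows that **in codimension at least two the identity is false as printed, and one coefficient has to be corrected**. We prove the corrected identity, which for hypersurfaces is the printed one.

Let $X\subset\mathbf P^N$ be a smooth irreducible variety of dimension $n\ge1$, codimension $r=N-n$ and degree $d\geq 2$. Let $Gr$ be the Grassmannian of $r$-dimensional subspaces of $\mathbf C^{N+1}$, of dimension $m+1=r(n+1)$. We write $\hat x$ for a vector spanning $x\in\mathbf P^N$, and $\hat z$ for a Plücker vector of $z\in Gr$. Set
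$$
\mathrm{dd^c}=\tfrac{\sqrt{-1}}{2\pi}\partial\bar\partial,\qquad \omega=\mathrm{dd^c}\log|\hat x|^2,\qquad \omega_{Gr}=\mathrm{dd^c}\log|\hat z|^2,\qquad D=\int_{Gr}\omega_{Gr}^{m+1}.
$$
The manifold $\Gamma_X=\{(x,z)\in X\times Gr: x\subset z\}$ projects birationally onto a hypersurface $Z\subset Gr$. This hypersurface is the reduced divisor of the Chow form $f\in H^0(Gr,O(d))$ [GKZ, Chapter 3], so its volume is $V=\int_Z\omega_{Gr}^m=dD$. We regard $f$ as a homogeneous function of $\hat z$, and put $\sigma\cdot f=f\circ\sigma^{-1}$. The two norms in [PS1] are
$$
\log\|f\|^2=\frac1D\int_{Gr}\log\frac{|f(\hat z)|^2}{|\hat z|^{2d}}\ \omega_{Gr}^{m+1},
$$
$$
\log\|f\|_\#^2=\frac{m+1}{(m+2)(d-1)}\cdot\frac1D\int_Z\log\left(\frac{\omega_{Gr}^m\wedge \mathrm{dd^c}\frac{|f(\hat z)|^2}{|\hat z|^{2d}}}{\omega_{Gr}^{m+1}}\right)\omega_{Gr}^m+\frac{d-m-2}{(m+2)(d-1)}\log\|f\|^2. \tag{1.1}
$$

Let $Y_s\subset\Gamma_X$ be the preimage of the singular locus of $Z$. The current $[Y_s]$ is integration over the $(m-1)$-dimensional components of $Y_s$, each counted with the order to which the pull-back of the gradient $\nabla f$ vanishes on it. For the generic embeddings considered in [PS1], these multiplicities are all $1$ (Lemma 4.1). Put
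$$
\deg(Y_s)=\frac1V\langle[Y_s],\omega_{Gr}^{m-1}\rangle,\qquad
\phi_\sigma=\log\frac{|\sigma\hat x|^2}{|\hat x|^2},\qquad \Phi_\sigma=\log\frac{|\sigma\hat z|^2}{|\hat z|^2}.
$$
With $\nu_\omega$ the Mabuchi energy of $X$ (see (5.1)), the generalized Mabuchi energy of Phong and Sturm is
$$
\nu^\#_\omega(\phi_\sigma)=\nu_\omega(\phi_\sigma)+\frac1V\Big\langle[Y_s],\Phi_\sigma\sum_{i=0}^{m-1}\omega_{Gr}^i\,\sigma^*\omega_{Gr}^{m-1-i}\Big\rangle-\frac DV\cdot\frac{m\deg(Y_s)}{m+1}\log\frac{\|\sigma\cdot f\|^2}{\|f\|^2}. \tag{1.2}
$$
Finally, let $\mu=\frac nd\int_X Ric(\omega)\,\omega^{n-1}$ be the average scalar curvature of $X$, and set $e=n(n+1)-\mu$.

**Theorem 1.** *For every $\sigma\in SL(N+1,\mathbf C)$,*
$$
\nu^\#_\omega(\phi_\sigma)+\frac DV\cdot\frac{(r-1)e}{2(m+1)}\log\frac{\|\sigma\cdot f\|^2}{\|f\|^2}
=\frac{D(m+2)(d-1)}{V(m+1)}\log\frac{\|\sigma\cdot f\|_\#^2}{\|f\|_\#^2}. \tag{1.3}
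$$
*The second term on the left vanishes identically in $\sigma$ if and only if $X$ is a hypersurface.*

Theorem 1 of [PS1] is (1.3) without that term. It therefore holds exactly, with the same semi-norm and the same current, once $m\deg(Y_s)$ in (1.2) is replaced by $m\deg(Y_s)-\frac12(r-1)e$. In §6 we check the need for this change by hand, on a conic in $\mathbf P^3$.

The closest later result is that of Paul and Tian [PT, Theorem 3.3]. They express $\nu_\omega$ through the Chow form, a Chow form of the singular locus of $Z$, and a remainder term. Their coefficient is consistent with ours (see §5). Paul [P2] and Kapadia [Ka] give exact formulas of another kind, in terms of discriminants, which involve neither $\|\cdot\|_\#$ nor $[Y_s]$.

Both [PS1] and [PT] first apply the hypersurface theory to the singular variety $Z$, and then transfer the result to $X$. In [PS1] this requires a Mabuchi energy of $Z$, its first variation, and a comparison of the Ricci curvatures of $Z$ and $X$. We need none of these, and the curvature of $Z$ plays no part in our proof. Instead we use one pointwise formula, obtained by linear algebra (Lemma 4.1). It factors $|\nabla f|^2$ into an equation for $Y_s$, the volume density of $X$, powers of $|\hat x|$ and $|\hat z|$, and an angle whose contribution is a constant. The theorem then follows by adding four complex Hessians on $G$.

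Several ingredients come from earlier work. Comparing functions on $G$ through their complex Hessians is Tian's method [T1, T2], and versions of the Hessian formulas (3.3), (5.2) and (5.3) appear in [T1, P1, PT]. The use of unitary invariance to compute fiber integrals is taken from [PS1], and so is the angle function, up to normalization. That the conormal vectors of $Z$ have rank one is classical [GKZ, Chapter 4], [Ko]. We prove all of these in the form needed.

## §2. Fiber integrals

We omit pull-backs by projections from the notation. The tangent space of $Gr$ at $z$ is $\mathrm{Hom}(z,z^\perp)$, and $\omega_{Gr}$ corresponds to the Hilbert–Schmidt norm.

Let $\Gamma=\{(x,z)\in\mathbf P^N\times Gr:x\subset z\}$, and let $\pi:\Gamma\to\mathbf P^N$ be the projection. Its fibers $F_x$ have dimension $m-n=(r-1)(n+1)$. A tangent vector to $\Gamma$ is a pair $(\xi,B)\in \mathrm{Hom}(x,x^\perp)\times\mathrm{Hom}(z,z^\perp)$ with $B|_x=\mathrm{pr}_{z^\perp}\circ\xi$. Hence
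$$
T_{(x,z)}\Gamma=\mathrm{Hom}(x,x^\perp)\oplus\mathrm{Hom}(z\cap x^\perp,z^\perp),\qquad \omega_{Gr}=\omega_z+\omega_F. \tag{2.1}
$$
Here $\omega_z$ is the $(1,1)$-form on the first summand given by $|\mathrm{pr}_{z^\perp}\circ\xi|^2$. The second summand is tangent to $F_x$, and $\omega_F$ is the Kähler form of $F_x$.

**Lemma 2.1.** *For $0\le k\le n+1$ we have $\pi_*\omega_{Gr}^{m-n+k}=D_k\,\omega^k$ for a constant $D_k$, and*
$$
D_{n+1}=D_n=D,\qquad D_{n-1}=\frac{n(r+1)}{2m}\,D.
$$

*Proof.* By (2.1), the push-forward at $x$ is $\binom{m-n+k}{k}\int_{F_x}\omega_z^k\,\omega_F^{m-n}$. It is invariant under the unitary group of $x^\perp$, so it is a multiple of $\omega^k$. Relative to $\omega$, the form $\omega_z$ has $n+1$ eigenvalues equal to $1$ and the others equal to $0$. Thus $\omega_z^k\,\omega^{N-k}=\binom{n+1}k\binom Nk^{-1}\omega^N$, and
$$
D_k=\binom{m-n+k}k\binom{n+1}k\binom Nk^{-1}D_0,\qquad \frac{D_k}{D_{k-1}}=\frac{(m-n+k)(n+2-k)}{k(N+1-k)}.
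$$
The ratio is $1$ for $k=n+1$, and $2m/(n(r+1))$ for $k=n$. Finally, $dD_n=\int_{\Gamma_X}\omega_{Gr}^m=V=dD$. Q.E.D.

Near a point of $\Gamma_X$, choose coordinates $t_1,\dots,t_n$ on $X$, a holomorphic lift $\hat x(t)$, and a holomorphic frame $\hat x,v_2,\dots,v_r$ of $z$. Put
$$
\tau=\hat x\wedge\partial_1\hat x\wedge\dots\wedge\partial_n\hat x,\qquad w=v_2\wedge\dots\wedge v_r,\qquad \hat z=\hat x\wedge w,
$$
with $w=1$ if $r=1$. Then $\tau$ is a Plücker vector of the embedded tangent space $T_x\subset\mathbf C^{N+1}$.

The matrix $|\hat x|^2\,\partial_i\bar\partial_j\log|\hat x|^2$ is the Gram matrix of the projections of the $\partial_i\hat x$ to $x^\perp$. Therefore
$$
\det\big(\partial_i\bar\partial_j\log|\hat x|^2\big)=\frac{|\tau|^2}{|\hat x|^{2(n+1)}},\qquad \gamma_0:=\mathrm{dd^c}\log|\tau|^2=(n+1)\omega-Ric(\omega). \tag{2.2}
$$
In particular $e=\frac nd\int_X\gamma_0\,\omega^{n-1}$.

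Define the angle function on $\Gamma_X$ by
$$
A_X(x,z)=\frac{|\hat x|^2\,|\tau\wedge w|^2}{|\tau|^2\,|\hat z|^2}.
$$
It depends only on the three subspaces $x,T_x,z$. Computing in orthonormal bases shows that $A_X$ is the determinant of $\omega_z$ with respect to $\omega$ on the tangent space of $X$. Thus $0\le A_X\le1$, and (2.1) gives
$$
\omega_{Gr}^m=\binom mn A_X\,\omega^n\,\omega_F^{m-n}\quad\text{on }\Gamma_X. \tag{2.3}
$$

**Lemma 2.2.** *The integral $\int_{\Gamma_X}\log A_X\ \omega_{Gr}^m$ is finite and depends only on $n$, $N$ and $d$.*

*Proof.* By (2.3), it equals $\binom mn\int_X\big(\int_{F_x}A_X\log A_X\ \omega_F^{m-n}\big)\omega^n$. The inner integrand is bounded. The inner integral is a unitary invariant of the flag $x\subset T_x$, and $U(N+1)$ acts transitively on such flags. Q.E.D.

## §3. The norm of the Chow point

**Lemma 3.1.** *Let $u$ be a smooth real function on $G$ with $\mathrm{dd^c}u=0$, and suppose $u(k\sigma)=u(\sigma)$ for all $k\in SU(N+1)$. Then $u$ is constant.*

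*Proof.* Since $G$ is simply connected, $u=\mathrm{Re}\,H$ with $H$ holomorphic. The holomorphic function $H(k\sigma)-H(\sigma)$ of $\sigma$ has real part zero, so it is a constant $\chi(k)$. Now $\chi$ is a continuous homomorphism from a compact group to $(\mathbf C,+)$, so $\chi=0$. Thus the complex linear differential of $H$ at $\sigma$ vanishes on $\mathfrak{su}(N+1)\sigma$, which spans $T_\sigma G$ over $\mathbf C$. Q.E.D.

From now on, $\mathrm{dd^c}$ acts in all variables, including $\sigma$. Introduce the smooth closed forms
$$
\alpha=\mathrm{dd^c}\log|\sigma\hat x|^2,\qquad \gamma=\mathrm{dd^c}\log|\sigma\tau|^2\quad\text{on }G\times X,\qquad\quad \beta=\mathrm{dd^c}\log|\sigma\hat z|^2\quad\text{on }G\times Gr.
$$
The forms $\alpha$ and $\beta$ are the pull-backs of $\omega$ and $\omega_{Gr}$ by the action maps. For fixed $\sigma$ they restrict to $\sigma^*\omega$ and $\sigma^*\omega_{Gr}$. Moreover $\mathrm{dd^c}\phi_\sigma=\alpha-\omega$ and $\mathrm{dd^c}\Phi_\sigma=\beta-\omega_{Gr}$.

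For a compact variety $M$, we write $\int_M$ for the push-forward from $G\times M$ to $G$. It commutes with $\mathrm{dd^c}$, so for a smooth closed $(p,p)$-form $\eta$,
$$
\mathrm{dd^c}\int_M u\,\eta=\int_M \mathrm{dd^c}u\wedge\eta. \tag{3.1}
$$
We use this when $u$ is smooth, and also when $M$ is a manifold and $u$ is a smooth function plus an integrable function independent of $\sigma$. In both cases $\int_Mu\,\eta$ is smooth on $G$.

Define two $(1,1)$-forms on $G$ by
$$
P=\int_X\alpha^{n+1},\qquad Q=\int_X\gamma\wedge\alpha^n.
$$
The map $(\sigma,x,z)\mapsto(\sigma x,\sigma z)$ identifies the fibration $G\times\Gamma_X\to G\times X$ with the pull-back of $\pi$ by $(\sigma,x)\mapsto\sigma x$. Lemma 2.1 therefore gives
$$
\int_{\Gamma_X}\beta^{m+1}=DP,\qquad\int_{\Gamma_X}\gamma\wedge\beta^m=DQ. \tag{3.2}
$$

**Lemma 3.2.** *The function $C(\sigma)=\log\|\sigma\cdot f\|^2$ satisfies*
$$
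\mathrm{dd^c}C=P. \tag{3.3}
$$

*Proof.* Substituting $\sigma z$ for $z$, we have $D\,C(\sigma)=\int_{Gr}\log\big(|f(\hat z)|^2/|\sigma\hat z|^{2d}\big)\,\beta^{m+1}$. By (3.1) and the Poincaré–Lelong formula,
$$
D\,\mathrm{dd^c}C=\int_Z\beta^{m+1}-d\int_{Gr}\beta^{m+2}.
$$
Here $\beta^{m+2}=0$, because $\beta$ is pulled back from a manifold of dimension $m+1$. Since $\Gamma_X\to Z$ is birational, (3.2) completes the proof. Q.E.D.

## §4. The gradient of the Chow form

At a point $z\in Z$, let $|\nabla f|$ be $|\hat z|^{-d}$ times the norm of the linear form $B\mapsto\frac{\partial}{\partial s}\big|_{s=0}f\big(\wedge^r(1+sB)\hat z\big)$ on $\mathrm{Hom}(z,z^\perp)$. Since $f(\hat z)=0$, the ratio of volume forms in (1.1) equals $|\nabla f|^2/(m+1)$.

**Lemma 4.1.** *In the local frames of §2 there is a holomorphic function $h$ on $\Gamma_X$, independent of $\sigma$, such that for all $\sigma\in G$*
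$$
|\nabla(\sigma\cdot f)|^2(\sigma z)=|h(x,z)|^2\ \frac{|\sigma\tau|^2}{|\sigma\hat z|^{2(d-1)}}\ A_{\sigma X}(\sigma x,\sigma z). \tag{4.1}
$$
*The divisor of $h$ is $[Y_s]$. If the embedding is generic in the sense of [PS1], this divisor is reduced.*

*Proof.* Let $W=\{\tau\wedge w=0\}\subset\Gamma_X$ be the set where $z\cap T_x\ne x$. It is empty if $r=1$. Otherwise, for fixed $x$, such a $z$ contains a $2$-plane between $x$ and $T_x$. These $2$-planes form a family of dimension $n-1$, and the $z$ containing a given one form a family of dimension $(r-2)(n+1)$. The sum is $\dim F_x-2$, so $W$ has codimension at least $2$.

For $(x,z)\in\Gamma_X$, consider the linear form on $\mathbf C^{N+1}$
$$
\lambda(v)=\frac{\partial}{\partial s}\Big|_{s=0}f\big((\hat x+sv)\wedge w\big).
$$
It vanishes on $z$, since moving $\hat x$ inside $z$ does not move the plane. It vanishes on each $\partial_i\hat x$, since $f(\hat x(t)\wedge w)=0$ for all $t$ when $w$ is held fixed. Outside $W$ the space $z+T_x$ is a hyperplane. Identifying $\wedge^{N+1}\mathbf C^{N+1}$ with $\mathbf C$, we conclude that
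$$
\lambda(v)=h\cdot(\tau\wedge w\wedge v) \tag{4.2}
$$
with $h$ holomorphic outside $W$. By Riemann's extension theorem in codimension two, $h$ and (4.2) extend across $W$.

Moving only $v_2,\dots,v_r$ keeps the plane in $Z$. The derivative of $f$ in a direction $B\in\mathrm{Hom}(z,z^\perp)$ is therefore $\lambda(B\hat x)$. Hence
$$
|\nabla f|^2=\frac{|\hat x|^2|\lambda|^2}{|\hat z|^{2d}}=|h|^2\,\frac{|\hat x|^2|\tau\wedge w|^2}{|\hat z|^{2d}},
$$
which is (4.1) for $\sigma=I$. Now replace $X,f,\hat x,w$ by $\sigma X,\sigma\cdot f,\sigma\hat x,\sigma w$. Then $\tau$ becomes $\sigma\tau$ and $\lambda$ becomes $\lambda\circ\sigma^{-1}$. Since $\det\sigma=1$, (4.2) holds with the same $h$. This proves (4.1).

Outside $W$, the ratio $|\nabla f|^2/|h|^2$ is smooth and positive. As $W$ contains no divisor, the divisor of $h$ is $[Y_s]$.

For a generic embedding, $f$ has the form $z_0z_1$ in local coordinates at every singular point of $Z$ outside a subvariety of dimension at most $m-2$. By (2.3), the map $\Gamma_X\to Gr$ is an immersion outside $W$. So a general point of an $(m-1)$-dimensional component of $Y_s$ lies over such a normal crossing, and a neighborhood of it maps isomorphically onto one branch, say $z_0=0$. On that branch $|\nabla f|$ is comparable to $|z_1|$, so the multiplicity is $1$. Q.E.D.

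**Corollary 4.1.** *We have $m\deg(Y_s)=m(d-1)-\frac12(r+1)e$.*

*Proof.* By (4.1), $\log\big(|h|^2|\tau|^2/|\hat z|^{2(d-1)}\big)$ is globally defined on $\Gamma_X$. By the Poincaré–Lelong formula, $[Y_s]$ is then cohomologous to $(d-1)\omega_{Gr}-\gamma_0$. Lemma 2.1 gives
$$
V\deg(Y_s)=(d-1)V-D_{n-1}\int_X\gamma_0\,\omega^{n-1}=(d-1)V-\frac{(r+1)e}{2m}\,V.\qquad\text{Q.E.D.}
$$

## §5. The Mabuchi energy: General case

The Mabuchi energy is defined by $\nu_\omega(0)=0$ and $\delta\nu_\omega(\phi)=-\frac1d\int_X\delta\phi\,(s(\omega_\phi)-\mu)\,\omega_\phi^n$, where $\omega_\phi$ is the Kähler form with potential $\phi$ and $s$ is the scalar curvature. We use its standard closed form, due to Chen [C] and Tian [T3]:
$$
d\cdot\nu_\omega(\phi)=\int_X\Big\{\log\frac{\omega_\phi^n}{\omega^n}\ \omega_\phi^n-\phi\,Ric(\omega)\sum_{i=0}^{n-1}\omega^i\omega_\phi^{n-1-i}+\frac{\mu}{n+1}\,\phi\sum_{i=0}^n\omega^i\omega_\phi^{n-i}\Big\}. \tag{5.1}
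$$

*Proof of Theorem 1.* Besides $C$, three functions on $G$ occur in (1.3):
$$
K(\sigma)=d\cdot\nu_\omega(\phi_\sigma),\qquad S(\sigma)=\frac1D\int_{Y_s}\Phi_\sigma\sum_{i=0}^{m-1}\omega_{Gr}^i\beta^{m-1-i},\qquad R(\sigma)=\frac1D\int_{\sigma Z}\log|\nabla(\sigma\cdot f)|^2\,\omega_{Gr}^m.
$$
Integrals over $Y_s$ are taken with the multiplicities of $[Y_s]$. All four functions are unchanged under $\sigma\mapsto k\sigma$ with $k\in SU(N+1)$. We compute their Hessians by (3.1).

First consider $K$. By (2.2), the logarithm in (5.1) is $\log(|\sigma\tau|^2/|\tau|^2)-(n+1)\phi_\sigma$, and its $\mathrm{dd^c}$ is $\gamma-(n+1)\alpha+Ric(\omega)$. We may write $\alpha$ for the remaining factors $\omega_\phi$. Both sums telescope when multiplied by $\mathrm{dd^c}\phi_\sigma=\alpha-\omega$. Since $Ric(\omega)\,\omega^n$ and $\omega^{n+1}$ vanish on $X$, we obtain
$$
\begin{aligned}
\mathrm{dd^c}K&=\int_X\Big\{\big(\gamma-(n+1)\alpha+Ric(\omega)\big)\alpha^n-Ric(\omega)\,\alpha^n+\frac\mu{n+1}\alpha^{n+1}\Big\}\\
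&=Q-\Big(1+\frac e{n+1}\Big)P.
\end{aligned}\tag{5.2}
$$

The sum in $S$ telescopes in the same way, and $\omega_{Gr}^m$ vanishes on $Y_s$. Thus
$$
\mathrm{dd^c}S=\frac1D\int_{Y_s}\beta^m. \tag{5.3}
$$

For $R$, pull the integral back to $\Gamma_X$ and insert (4.1). By Lemma 2.2 applied to $\sigma X$, the angle contributes a constant, so
$$
R(\sigma)=\frac1D\int_{\Gamma_X}\log\frac{|h|^2\,|\sigma\tau|^2}{|\sigma\hat z|^{2(d-1)}}\ \beta^m+\text{const}.
$$
The Poincaré–Lelong formula and (3.2) give
$$
\mathrm{dd^c}R=\frac1D\int_{Y_s}\beta^m+Q-(d-1)P. \tag{5.4}
$$

Set $\kappa=d-2-\frac e{n+1}$. By (3.3) and (5.2)–(5.4), the function $K+S-R-\kappa C$ is pluriharmonic. By Lemma 3.1 it is constant. As $K(I)=S(I)=0$, this means
$$
K(\sigma)+S(\sigma)=R(\sigma)-R(I)+\kappa\,\big(C(\sigma)-C(I)\big). \tag{5.5}
$$

It remains to match the constants. By (1.1),
$$
\frac{(m+2)(d-1)}{m+1}\log\frac{\|\sigma\cdot f\|_\#^2}{\|f\|_\#^2}=R(\sigma)-R(I)+\frac{d-m-2}{m+1}\big(C(\sigma)-C(I)\big).
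$$
By Corollary 4.1 and $m+1=r(n+1)$,
$$
(m+1)\kappa-(d-m-2)=m(d-1)-re=m\deg(Y_s)-\tfrac12(r-1)e.
$$
Substituting these in (5.5) and dividing by $d=V/D$ gives (1.3).

For the last assertion, note that $\gamma_0$ is the pull-back of a Kähler form by the Gauss map $x\mapsto T_x$. This map is not constant because $d\ge2$, so $e>0$. Also $C$ is not constant. Indeed $\alpha\ge0$, and so $P$ is positive on any tangent vector at $I\in G$ that moves some point of $X$ in a direction not tangent to $X$. Hence the second term in (1.3) vanishes identically exactly when $r=1$. Q.E.D.

*Remark.* The combination $R-d\cdot C$ is unchanged when $f$ is rescaled. If (5.5) is written in terms of it, the coefficient of $C$ becomes $\kappa+d=2d+\frac\mu{n+1}-(n+2)$. This is the coefficient of the Chow norm in [PT, Theorem 3.3].

## §6. The Mabuchi energy: The case of a conic

The following computation does not use Theorem 1. Let $X=\{x_3=0,\ x_0^2+x_1^2+x_2^2=0\}\subset\mathbf P^3$. Then
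$$
n=1,\qquad r=d=D=2,\qquad m=3,\qquad V=4,\qquad \mu=e=1.
$$
A general line with Plücker coordinates $p_{ij}$ meets the plane $x_3=0$ at $(p_{03},p_{13},p_{23},0)$. Hence $f=p_{03}^2+p_{13}^2+p_{23}^2$. The singular locus of $Z$ consists of the lines in that plane. It is a linear $\mathbf P^2\subset Gr$, and $Z$ has two transversal branches along it away from the tangent lines of $X$. Since $Y_s$ covers this $\mathbf P^2$ twice, $\langle[Y_s],\omega_{Gr}^2\rangle=2$ and $\deg(Y_s)=\frac12$.

The one further genericity condition in [PS1] is that the scalar curvature of $Z$ be integrable. It holds because, by (2.3), the Ricci form on $\Gamma_X\setminus W$ is locally a smooth form minus $\mathrm{dd^c}\log|\tau\wedge w|^2$. The latter is a positive current on $\Gamma_X$, so it has locally finite mass.

Take $\sigma=\mathrm{diag}(t,t,t,t^{-3})$ and $\ell=\log|t|^2$. This $\sigma$ fixes $X$ and $Y_s$ pointwise. On $X$ the potential $\phi_\sigma$ is constant, so $\nu_\omega(\phi_\sigma)=0$. On $Y_s$ we have $\Phi_\sigma=2\ell$. Also $\sigma\cdot f=t^4f$, and both norms are homogeneous of degree one, so both logarithms in (1.3) equal $4\ell$. Therefore
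$$
\nu_\omega^\#(\phi_\sigma)=0+\frac14\cdot2\ell\cdot3\cdot2-\frac12\cdot\frac38\cdot4\ell=\frac94\,\ell,
\qquad
\frac{D(m+2)(d-1)}{V(m+1)}\cdot4\ell=\frac52\,\ell.
$$
The two sides of the printed identity differ by $\ell/4$. This is exactly the additional term $\frac12\cdot\frac18\cdot4\ell$ in (1.3).

*Remark.* Two steps in [PS1, §6] fail when $r\ge2$. First, the Einstein constant of $Gr$ is taken to be $m+2$, whereas it is $N+1$. Second, the equivariance of the matrix $B$ in (6.22) there shows only that $B$ is scalar on each of $x$, $T_x\cap x^\perp$ and $T_x^\perp$. The vanishing of its trace therefore does not force $B=0$.

*Remark.* We have taken $[Y_s]$ to be the current of integration, as it is described in [PS1, §6] and defined in [PS2, §9.2]. Equation (6.2) of [PS1], read literally with the constant $m+2$, would add a multiple of $\omega_{Gr}$ to this current. That reading does not rescue the printed identity. By (3.1)–(3.3) and Lemma 3.1,
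$$
D\big(C(\sigma)-C(I)\big)=\int_Z\Phi_\sigma\sum_{i=0}^m\omega_{Gr}^i\beta^{m-i}.
$$
So $\nu^\#_\omega$ would change by a multiple of
$$
\int_Z\Phi_\sigma\Big(\sum_{i=1}^m\omega_{Gr}^i\beta^{m-i}-\frac m{m+1}\sum_{i=0}^m\omega_{Gr}^i\beta^{m-i}\Big).
$$
Both factors of the integrand vanish on $Z$ at $\sigma=I$. In the example the change is thus $O(\ell^2)$ as $\ell\to0$, and it cannot equal $\ell/4$.

## REFERENCES

Theorem and equation numbers in [PS1], [PS2] and [PT] refer to the arXiv versions.

[C] Chen, X., "On the lower bound of the Mabuchi energy and its application", Int. Math. Res. Notices (2000), no. 12, 607–623.

[GKZ] Gelfand, I.M., M.M. Kapranov and A.V. Zelevinsky, *Discriminants, Resultants, and Multidimensional Determinants*, Birkhäuser, Boston, 1994.

[Ka] Kapadia, H.M., "Deligne pairings and discriminants of algebraic varieties", arXiv:1312.7870.

[Ko] Kohn, K., "Coisotropic hypersurfaces in Grassmannians", arXiv:1607.05932.

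[P1] Paul, S.T., "Geometric analysis of Chow Mumford stability", Adv. Math. **182** (2004) 333–356.

[P2] Paul, S.T., "Hyperdiscriminant polytopes, Chow polytopes, and Mabuchi energy asymptotics", Ann. of Math. **175** (2012) 255–296.

[PT] Paul, S.T. and G. Tian, "Analysis of geometric stability", Int. Math. Res. Notices (2004); arXiv:math/0404223.

[PS1] Phong, D.H. and J. Sturm, "Stability, energy functionals, and Kähler-Einstein metrics", Comm. Anal. Geom. **11** (2003) 565–597; arXiv:math/0203254.

[PS2] Phong, D.H. and J. Sturm, "Lectures on stability and constant scalar curvature", arXiv:0801.4179.

[T1] Tian, G., "The K-energy on hypersurfaces and stability", Comm. Anal. Geom. **2** (1994) 239–265.

[T2] Tian, G., "Kähler-Einstein metrics with positive scalar curvature", Invent. Math. **130** (1997) 1–37.

[T3] Tian, G., *Canonical Metrics in Kähler Geometry*, Birkhäuser, Basel, 2000.

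[Y] Yau, S.T., "Open problems in geometry", Proc. Symposia Pure Math. **54** (1993) 1–28.

[Z] Zhang, S., "Heights and reductions of semi-stable varieties", Compositio Math. **104** (1996) 77–105.
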